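\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\tom}{\tilde\omega}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\PW}{PW}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Zeros of orthogonal polynomials]{Zeros of polynomials orthogonal on a Parreau--Widom set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\R$ be a Parreau--Widom set, for instance a finite union of intervals,
let $P_n$ be orthonormal with respect to a measure on $E$, and let $F$ be a portion
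of $E$ with harmonic measure $\omega_F$. For every measure of Szeg\H o class we
determine the number of zeros of $P_n$ in the convex hull of $F$ up to $o(1)$. It is
$n\omega_F(\infty)+O(1)$, and we find the best constant in the error term. For an
arbitrary measure the error is bounded by linear functions of the logarithm of the
Widom factor, with best possible slopes. Neither the Szeg\H o condition nor the
Parreau--Widom condition can be dropped. Then we turn to the gaps. If the harmonic
measures are rationally independent, the zeros in the gaps have an explicit
determinantal limit distribution, the same for all regular measures, and each gap
contains a zero for half of the degrees. This extends and sharpens theorems of
Peherstorfer on smooth weights and finitely many intervals.
\end{abstract}

\maketitle

\section{Introduction}

Let $E\subset\R$ be a compact set which is regular for the Dirichlet problem, with
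convex hull $[\alpha,\beta]$ and with finitely or infinitely many gaps
$L_k=(\alpha_k,\beta_k)$, $k=1,2,\ldots$. We write $g(z,y)$ for the Green's function
of $\Omega=\overline\C\setminus E$, put $g(z)=g(z,\infty)$, and denote the equilibrium
measure by $\mu_E$. Let $c_k$ be the point of $L_k$ where $g$ is largest. The set $E$
is called a \emph{Parreau--Widom set} if
\[
 \PW(E)=\sum_k g(c_k)<\infty .
\]
Finite unions of intervals and homogeneous Cantor sets are examples.

A \emph{portion} of $E$ is a set $F=E\cap[s,t]$ with $s,t\notin E$ and
$\emptyset\ne F\ne E$. We put $F'=E\setminus F$ and write $\omega_F(z)$ for the
harmonic measure of $F$ in $\Omega$. For $F_j=E\cap[\alpha,\alpha_j]$ we abbreviate
$\omega_j=\omega_{F_j}$. The harmonic measures are called \emph{independent} if
$1,\omega_1(\infty),\omega_2(\infty),\ldots$ are linearly independent over the
rationals.

Throughout, $\mu$ is a probability measure with support $E$, and
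$P_n(x)=\gamma_nx^n+\ldots$, $\gamma_n>0$, are its orthonormal polynomials. The
Radon--Nikodym derivatives of $\mu$ with respect to $\mu_E$ and to Lebesgue measure
are denoted by $v$ and $w$. The singular part is arbitrary. We set
\[
 S_n=\log\big(\gamma_n\capa(E)^n\big),
\]
so that $e^{-S_n}$ is the Widom factor. The measure satisfies the
\emph{Szeg\H o condition on} $X\subset E$ if $\int_X\log^-v\,d\mu_E<\infty$, and it is
a \emph{Szeg\H o measure} if this holds for $X=E$. It is \emph{regular} if
$S_n=o(n)$. The regular measures form a much larger class, which contains purely
singular measures, see \cite{ST}. The zeros of $P_n$ lie in $(\alpha,\beta)$, at most
one in each gap. By $Z_n(F)$ we denote the number of zeros in the convex hull of $F$.

For regular measures it is classical that $Z_n(F)=n\omega_F(\infty)+o(n)$.
Peherstorfer \cite{Pe} considered finitely many intervals and weights which are, apart
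from square root factors at the endpoints, positive and somewhat better than $C^2$. He
improved the error to $O(1)$ and expressed the constant term by a logarithmic mean of
the weight. He also proved that the zeros are dense in the gaps if the harmonic
measures are independent, and that they have finitely many accumulation points there if
the harmonic measures are rational. In \cite{Pe2} he extended the results on
accumulation points to Szeg\H o weights.

These results rest on strong asymptotics. For Szeg\H o measures such asymptotics are
known on finitely many intervals \cite{Wi,CSZ}, on homogeneous sets \cite{PY}, and on
Parreau--Widom sets for which the Direct Cauchy Theorem holds \cite{Ch2}. In those
cases the number of zeros near $F$ can be read off by the argument principle. On a
general Parreau--Widom set the Abel map need not be injective \cite{VY}, and to our
knowledge bounds have been available \cite{Ch,AZ}, but no asymptotics. For regular
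measures on finitely many intervals, the recurrence coefficients are known to approach
the isospectral torus in the Ces\`aro sense \cite{Kr,ELY}.

The paper is organized as follows. In Section~2 we express $Z_n(F)$ by an integral of
$\log|P_n|$ and study this integral and the divisors of $P_n$. The Direct Cauchy
Theorem is replaced there by the observation that $\log^-|P_n|$ is uniformly integrable,
whatever the measure. Section~3 contains the main results. For every Szeg\H o measure on
every Parreau--Widom set we obtain $Z_n(F)$ up to $o(1)$ (Theorem~\ref{T1}). This
gives the best constant in the $O(1)$ term and shows that one estimate stated in
\cite{Pe} has to be corrected (Remark~\ref{R1}). For an arbitrary measure
$Z_n(F)-n\omega_F(\infty)$ lies between two linear functions of $S_n$, whose best
slopes we determine. If the Szeg\H o condition holds on $F$, the deviation is bounded
exactly when that condition holds on all of $E$ (Theorem~\ref{T2}). If $F$ is an interval and
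$\mu$ a Szeg\H o measure, the deviation is bounded exactly when $E$ is a
Parreau--Widom set (Theorem~\ref{T3}). Finally, Theorem~\ref{T4} replaces denseness in
the gaps by a distribution law, valid for all regular measures. Its simplest case says
that, for independent harmonic measures and $(s,t)\subset L_j$,
\[
 \lim_{N\to\infty}\frac1N\,\#\{n\le N: P_n\text{ has a zero in }(s,t)\}
 =\frac{\omega_j(s)-\omega_j(t)}2 .
\]
On finitely many intervals, irrationality of the single number $\omega_j(\infty)$
already makes the zeros dense in $L_j$.

\section{Orthogonal polynomials and their divisors in terms of harmonic measures}

A gap is \emph{adjacent} to the portion $F$ if exactly one of its endpoints lies in
$F$. There are at most two such gaps. On $\overline{L_k}$ we put $\tom_F=\omega_F-1$ if
both endpoints of $L_k$ lie in $F$, and $\tom_F=\omega_F$ otherwise.

\begin{lemma}\label{L1}
There is a signed measure $\nu_F$ on $E$, of total mass zero, such that
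\begin{equation}\label{pot}
 \omega_F(z)=\omega_F(\infty)+\int\log|z-x|\,d\nu_F(x),\qquad z\in\C .
\end{equation}
With constants $0<c\le K$ we have $c\mu_E\le-\nu_F\le K\mu_E$ on $F$,
$c\mu_E\le\nu_F\le K\mu_E$ on $F'$, and $cg\le|\tom_F|\le Kg$ on all gaps which are not
adjacent to $F$.
\end{lemma}

\begin{proof}
Let $F=E\cap[s,t]$, let $U$ be the open disc with diameter $(s,t)$, and put
$u=|\omega_F-1_U|$. The maximum principle, applied inside and outside $U$, gives
$cg\le u\le Kg$ on a large disc, with $K=1/\min_{\partial U}g$. Near $E$ the functions
$u$, $Kg-u$ and $u-cg$ are nonnegative, harmonic off $E$ and zero on $E$. Hence they
are subharmonic there. Since $\mu_E=\Delta g/2\pi$, the inequalities follow for
$\nu_F=\Delta\omega_F/2\pi$. The difference between $\omega_F$ and the integral in
\eqref{pot} is harmonic in $\C$ and grows at most logarithmically, so it is constant.
As $\omega_F$ is bounded, $\nu_F(E)=0$.
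\end{proof}

Summing \eqref{pot} and $g(z)=\int\log|z-x|\,d\mu_E-\log\capa(E)$ over the zeros of
$P_n$ we get
\begin{align}
 Z_n(F)&=n\omega_F(\infty)+\int\log|P_n|\,d\nu_F-\sum\nolimits'\tom_F(y),\label{Z}\\
 S_n&=\int\log|P_n|\,d\mu_E-\sum\nolimits' g(y),\label{S}
\end{align}
where $\sum'$ extends over the zeros $y$ of $P_n$ in the gaps. Let us also note that
$2\log^+|P_n|\le P_n^2v+\log^-v$, whence
\begin{equation}\label{plus}
 2\int_X\log^+|P_n|\,d\mu_E\le1+\int_X\log^-v\,d\mu_E .
\end{equation}

Let $\M$ be the set of the functions $M(z)=\int d\sigma(t)/(t-z)$, where $\sigma$ is a
probability measure on $[\alpha,\beta]$, with the topology of weak convergence of
$\sigma$. Values on $\R$ are always boundary values from above. A family of functions
$\varphi$ on $[\alpha,\beta]$ is called \emph{tame} if the Lebesgue measure of
$\{|\varphi|>t\}$ is at most $Ce^{-t}$ for all $t>0$, with one constant $C$.

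\begin{lemma}\label{L2}
The functions $\log|M|$, $M\in\M$, form a tame family. So do the functions
$\log^-|P_n|$, taken for all $n$ and all $\mu$.
\end{lemma}

\begin{proof}
By Kolmogorov's weak type inequality, the Cauchy transform of a measure of total
variation $V$ exceeds $s$ in modulus on a set of length at most $CV/s$. This applies to
$M$. It also applies to $1/M$, because $-1/M=z-b+a^2M_1$ with bounded constants $a,b$
and $M_1\in\M$. Next let $J_n$ be the Jacobi matrix of $\mu$ truncated to the indices
$0,\ldots,n-1$, and let $a_n=\gamma_{n-1}/\gamma_n\le\beta-\alpha$. By Cramer's rule
\[
 1/P_n(z)=a_n\langle(z-J_n)^{-1}e_0,e_{n-1}\rangle .
\]
Thus $1/P_n$ is the Cauchy transform of a measure of total variation at most $a_n$.
\end{proof}

In the rest of this section $E$ is a Parreau--Widom set. We put
$E_p=[\alpha,\beta]\setminus(L_1\cup\dots\cup L_p)$ and mark the objects that belong to
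$E_p$ by a superscript $(p)$. On $E_p$ the differences $g-g^{(p)}$ and, for $p\ge j$,
$\omega_j-\omega_j^{(p)}$ are $O(\sup_{k>p}g(c_k))$, by Lemma~\ref{L1}. So they tend to
zero uniformly in $\C$. Moreover $g^{(p)}\le g$ and $\PW(E_p)\uparrow\PW(E)$.

\begin{lemma}\label{L3}
\begin{enumerate}
\item[a)] $d\mu_E=\rho\,dx$ with $\int\rho\,|\log\rho|\,dx<\infty$. Every tame family is
uniformly integrable with respect to $\mu_E$.
\item[b)] For bounded measurable $\phi$ the integral $\int\log|M|\,\phi\,d\mu_E$ is a
continuous function of $M\in\M$.
\item[c)] If $M\in\M$ is meromorphic in $\Omega$, with at most one zero and one pole in
each gap, then
\begin{equation}\label{zp}
 \int\log|M|\,d\nu_F\equiv\omega_F(\infty)+\sum_{\rm zeros}\tom_F-\sum_{\rm poles}\tom_F
 \pmod 1,
\end{equation}
the sums being taken over the gaps. If $M$ is holomorphic in $\Omega$, let
$x_k\in\overline{L_k}$ be the point for which $M<0$ on $(\alpha_k,x_k)$ and $M>0$ on
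$(x_k,\beta_k)$. Then
\begin{equation}\label{hol}
 \int\log|M|\,d\nu_F=\omega_F(\infty)-1+\sum_k\tom_F(x_k).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Ad a). The first statement is known, compare \cite{Ch}, and the proof is short. We have
$\pi\rho^{(p)}=\prod_k|x-c_k^{(p)}|/\sqrt{|H|}$ on $E_p$, where $H$ is the monic
polynomial vanishing at the $2p+2$ endpoints. Therefore
\[
 \int\rho^{(p)}\log\rho^{(p)}\,dx=\PW(E_p)-\log(\pi\capa(E_p)),
\]
which is bounded. As $\mu_{E_p}\to\mu_E$ weakly, the first statement follows by lower
semicontinuity of the entropy. The second follows from
$\rho|\varphi|/2\le\rho\log^+\rho+e^{|\varphi|/2}$, since for a tame family
$e^{|\varphi|/2}$ is bounded in $L^{3/2}(dx)$.

Ad b). The exponential representation
\[
 M(z)=\frac1{\beta-z}\exp\int_\alpha^\beta\frac{\xi(t)\,dt}{t-z},\qquad0\le\xi\le1,
\]
is a homeomorphism between $\M$ and the set of all such $\xi$ in the weak-$*$ topology.
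The Hilbert transform is bounded on $L^2$, so $\log|M|$ depends continuously on $M$ in
the weak topology of $L^2(\alpha,\beta)$. This settles the part of the integral where
$\rho\le t$. By a) and Lemma~\ref{L2} the rest is uniformly small for large $t$.

Ad c). If $\xi$ is the indicator of a finite union of intervals $(s_i,t_i)$, then
\eqref{pot} gives
\[
 \int\log|M|\,d\nu_F=\omega_F(\infty)-\omega_F(\beta)+\sum_i\big(\omega_F(t_i)-\omega_F(s_i)\big).
\]
By b) the last sum tends to zero with the total length of the intervals. Hence
$\omega_F$ is absolutely continuous on $[\alpha,\beta]$, and $\omega_F'=0$ a.e.\ on
$E$, where $\omega_F$ takes only two values. Indicators of this kind are weak-$*$
dense, so for all $M\in\M$
\[
 \int\log|M|\,d\nu_F=\omega_F(\infty)-\omega_F(\beta)+\sum_k\int_{L_k}\xi\,\omega_F'\,dt .
\]
In the gaps $\xi$ is the indicator of $\{M<0\}$. It jumps up at the poles and down at
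the zeros, and this gives \eqref{zp}. For \eqref{hol} observe that
$\omega_F(\beta)+\sum_k\tom_F(\alpha_k)=1$.
\end{proof}

In particular, $\mu$ is a Szeg\H o measure if and only if $\log w\in L^1(\mu_E)$. In
that case $S_n$ is bounded, by \eqref{S}, \eqref{plus} and the last two lemmas.

Next we introduce divisors, as in \cite{SY}. Let $\mathcal I_k$ be the circle formed by
the pairs $(x,\eps)$, $x\in\overline{L_k}$, $\eps=\pm1$, with the two signs identified at
the endpoints. In formulas we take $\eps=+1$ there. Put $\D=\prod_k\mathcal I_k$. For
$D=(x_k,\eps_k)_k\in\D$ let $\bar D=(x_k,-\eps_k)_k$ and
\[
 A_F(D)=\frac12\sum_k\eps_k\tom_F(x_k),\qquad \ell(D)=\sum_k\eps_kg(x_k).
\]
Both series converge uniformly, and $A_F$ is continuous except where an $x_k$ from an
adjacent gap lies in $F$. The \emph{Abel map} $A=(A_{F_j}\bmod1)_j$ sends $\D$
continuously into a torus of finite or infinite dimension, and $A(\bar D)=-A(D)$. We
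put $\vec\omega=(\omega_j(\infty))_j$. If there are finitely many gaps, or more generally
if $E$ is homogeneous, then $A$ is a homeomorphism onto the torus, see
\cite[Lemma~3.5]{Pe} and \cite{SY}.

Let $\J$ be the set of two-sided Jacobi matrices,
$Je_n=a_ne_{n-1}+b_ne_n+a_{n+1}e_{n+1}$, with $a_n\ge0$ and with spectrum contained in
$E$. It is compact under entrywise convergence and invariant under the shift $T$, which
replaces $(a_n,b_n)$ by $(a_{n+1},b_{n+1})$. Let $R_n$, $m_n^+$, $m_n^-\in\M$ be the
$(n,n)$ entries of the resolvents of $J$ and of its restrictions to the indices $\ge n$
and $\le n$. With $r_n^+=a_{n+1}^2m_{n+1}^+$ and $r_n^-=a_n^2m_{n-1}^-$ we have the
standard relations
\begin{equation}\label{weyl}
 -\frac1{m_n^\pm}=z-b_n+r_n^\pm,\quad-\frac1{R_n}=z-b_n+r_n^++r_n^-,\quad
 \frac{R_n}{R_{n+1}}=\frac{m_n^-}{m_{n+1}^+}.
\end{equation}

The divisor $D(J)$ is defined as follows. The $x_k$ are the points of
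Lemma~\ref{L3}c) for $M=R_0$. Those lying in the open gaps are precisely the poles of
$r_0^++r_0^-$ there. Such a point is not a pole of both terms, since it would then be an
eigenvalue of $J$. We put $\eps_k=\pm1$ if it is a pole of $r_0^\pm$. The map
$J\mapsto D(J)$ is continuous: $R_0$ is strictly increasing in each gap and depends
continuously on $J$, and a pole of $r_0^\pm$ persists under small changes of $J$.

We regard the Jacobi matrix of $\mu$ as an element $J_\mu$ of $\J$ by putting $a_n=0$
for $n\le0$ and $b_n=\alpha$ for $n<0$. For this matrix
\[
 R_n(z)=\int\frac{P_n^2\,d\mu}{t-z},\qquad m_n^-=-\frac{P_n}{a_{n+1}P_{n+1}} .
\]
We write $D_n=D(T^nJ_\mu)=(x_{k,n},\eps_{k,n})_k$. Thus \emph{$P_n$ has a zero in $L_k$
if and only if $\eps_{k,n}=-1$, and this zero is $x_{k,n}$.}

A matrix $J\in\J$ is called \emph{reflectionless} if $\im r_0^+>0$ and
$1/m_0^-=\overline{r_0^+}$ hold $\mu_E$-a.e. Then $a_1>0$, and by \eqref{weyl}
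\begin{equation}\label{refl}
 2|R_0|\im r_0^+=1,\qquad a_1^2|m_0^-|^2=|R_0/R_1|\qquad\mu_E\text{-a.e.}
\end{equation}

\begin{lemma}\label{L4}
If $J$ is reflectionless, then $A(D(TJ))=A(D(J))-\vec\omega$.
\end{lemma}

\begin{proof}
Let $F=F_j$, $D(J)=(x_k,\eps_k)_k$ and $D(TJ)=(x_k',\eps_k')_k$. The zeros of $m_0^-$
in the gaps are the $x_k$ with $\eps_k=-1$, and its poles there are the $x_k'$ with
$\eps_k'=-1$. Integrate the logarithm of the second relation in \eqref{refl} against
$\nu_F/2$. By \eqref{zp} and \eqref{hol}, modulo $1$,
\[
 \omega_j(\infty)+\sum_{\eps_k=-1}\tom_F(x_k)-\sum_{\eps_k'=-1}\tom_F(x_k')
 \equiv\frac12\sum_k\tom_F(x_k)-\frac12\sum_k\tom_F(x_k').\qedhere
\]
\end{proof}

The first assertion of the next lemma is Remling's theorem \cite{Re}. We need the
second one, which is an analogue of a theorem of Khrushchev \cite{Kh} for the circle.
The comparison in the hyperbolic metric is due to Breimesser and Pearson \cite{BP}.

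\begin{lemma}\label{L5}
Let $w>0$ $\mu_E$-a.e., and let $T^nJ_\mu\to J$ along a subsequence. Then $J$ is
reflectionless, and along this subsequence $r_n^+(J_\mu)\to r_0^+(J)$ in measure with
respect to $\mu_E$.
\end{lemma}

\begin{proof}
By \eqref{weyl}, both $-r_n^+$ and $-1/m_n^-$, formed with $J_\mu$, solve
\begin{equation}\label{ric}
 y_n=z-b_n-a_n^2/y_{n-1},\qquad n\ge1 .
\end{equation}
For $\zeta$ in the upper half plane $\C_+$ let $y_n^\zeta(z)$ be the solution with
$y_0=\zeta$. Then $\im y_n^\zeta\ge\im z$ for $n\ge1$. If $\im z\ge2\sup a_n$, the
recursion contracts the half plane $\{\im y\ge\im z\}$ by the factor $1/4$, so that
$y_n^\zeta+1/m_n^-\to0$. Put $\kappa(y)=(y-i)/(y+i)$ and
\[
 s_n=\kappa(r_n^+),\quad t_n=\kappa(y_n^\zeta),\quad
 s=\kappa(r_0^+(J)),\quad t=\kappa(-1/m_0^-(J)).
\]
These functions are analytic and bounded by $1$ in $\C_+$. By Vitali's theorem
$s_n\to s$, $t_n\to t$ and $s_nt_n\to st$ in $\C_+$ along the subsequence. Hence the
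boundary values converge weak-$*$. Note that $t$ does not depend on $\zeta$.

We have $r_0^+(J_\mu)\in\C_+$ a.e.\ on $\Sigma=\{w>0\}$. Given $\eta>0$, split $\Sigma$,
up to a null set, into countably many sets $X$, on each of which $-\overline{r_0^+}$ is
within hyperbolic distance $\eta$ of some $\zeta$. For real $z$ the steps of
\eqref{ric} are hyperbolic isometries, and $-\overline{r_n^+}$ is a solution. Since
$\kappa(-\bar y)=\overline{\kappa(y)}$, it follows that $|t_n-\bar s_n|\le\eta$ on $X$
for all $n$. In the limit $|t-\bar s|\le\eta$ on $X$. As $\eta$ is arbitrary,
$t=\bar s$, that is $1/m_0^-=\overline{r_0^+}$ for $J$, a.e.\ on $\Sigma$. Moreover
$2i\im r_0^+=-1/R_0\neq0$ a.e.\ there. So $J$ is reflectionless. Finally
\[
 \limsup\int_X|s_n|^2dx\le\Big|\int_Xst\,dx\Big|+\eta|X|=\int_X|s|^2dx+\eta|X| .
\]
With the weak convergence this gives $\limsup\int_X|s_n-s|^2dx\le\eta|X|$. Summing over
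$X$ and letting $\eta\to0$ we see that $s_n\to s$ in $L^2(\Sigma)$.
\end{proof}

\begin{lemma}\label{L6}
If $\mu$ is a Szeg\H o measure, then for every bounded measurable $\phi$
\[
 \lim_{n\to\infty}\int\log\frac{2\pi wP_n^2}{|R_n|}\,\phi\,d\mu_E=0 .
\]
\end{lemma}

\begin{proof}
As $r_n^-$ is real on $\R$, we have a.e.
\[
 \pi wP_n^2=\im R_n=|R_n|^2\im r_n^+ .
\]
So the logarithm in the assertion equals $\log(2|R_n|)+\log\im r_n^+$, and
\[
 \log(\pi w)-2\log^-|P_n|-2\log|R_n|\le\log\im r_n^+\le-\log|R_n| .
\]
By Lemmas \ref{L2} and \ref{L3}a), $\log\im r_n^+$ is uniformly integrable with respect
to $\mu_E$. Take a subsequence along which $T^nJ_\mu\to J$. By Lemma~\ref{L5} and
\eqref{refl}, $\log\im r_n^+\to-\log(2|R_0(J)|)$ in $L^1(\mu_E)$. By Lemma~\ref{L3}b),
$\log|R_n|\to\log|R_0(J)|$ weakly in $L^1(\mu_E)$. Hence the integral tends to zero
along the subsequence. Since $\J$ is compact, the lemma follows.
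\end{proof}

For regular measures a statement in the mean takes the place of Lemma~\ref{L5}. The
proof is Kotani's argument, see \cite{Si}, which was applied to such means by Kr\"uger
\cite{Kr}. We include it because $\inf a_n$ may vanish.

\begin{lemma}\label{L7}
Let $\mu$ be regular and let $\lambda$ be a weak limit point of the measures
$N^{-1}\sum_{n=1}^N\delta_{T^nJ_\mu}$ on $\J$. Then $\lambda$ is $T$-invariant and
$\lambda$-a.e.\ $J$ is reflectionless.
\end{lemma}

\begin{proof}
Invariance is clear. Write $\Ex$ for the mean with respect to $\lambda$, and let
$z=x+iy$, $y>0$. Since $a_1\cdots a_N=1/\gamma_N$ and $\log a_0$ is upper
semicontinuous, $\Ex\log a_0\ge\log\capa(E)$. The normalized zero counting measures of
$P_N$ tend to $\mu_E$, see \cite[Theorem~3.1.4]{ST}. Furthermore
$\prod_{n<N}|m_n^-|=\gamma_N/|P_N|$, and $\sum_{n<N}R_n=-P_N'/P_N+O(1)$ because the
truncation is a perturbation of rank two. With the last relation in \eqref{weyl} this
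yields
\[
 -\Ex\log|m_0^\pm(z)|=g(z)+\log\capa(E),\qquad\Ex\im R_0(z)=\partial_yg(z).
\]
Put $U_\pm=\im r_0^\pm+y/2$. By \eqref{weyl}, $U_\pm+y/2=\im m_0^\pm/|m_0^\pm|^2$, and
by invariance
\[
 \Ex\,\frac y{U_\pm}\le\Ex\log\frac{U_\pm+y/2}{U_\pm-y/2}
 =-2\,\Ex\log|a_0m_0^\pm|\le2g(z).
\]
Writing $-1/R_0=Y+i(U_++U_-)$ we get
\begin{multline*}
 \Ex\,\frac{(U_++U_-)\big(Y^2+(U_+-U_-)^2\big)}{U_+U_-\big(Y^2+(U_++U_-)^2\big)}\\
 =\Ex\Big(\frac1{U_+}+\frac1{U_-}-4\im R_0\Big)\le4\Big(\frac{g(z)}y-\partial_yg(z)\Big).
\end{multline*}
For a.e.\ $x\in E$ both $g(z)/y$ and $\partial_yg(z)$ tend to $\pi\rho(x)<\infty$ as
$y\to0$. The boundary values of $U_\pm$ and $Y$ exist and are finite for a.e.\ pair
$(x,J)$. By Fatou's lemma they satisfy $U_+=U_->0$ and $Y=0$ a.e., which is the
assertion.
\end{proof}

It remains to see how the Haar measure of the torus lifts to $\D$. For a point $\chi$
of the torus let $H^2(\Omega,\chi)$ be the Hilbert space of the multivalued analytic
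functions $f$ on $\Omega$ with the following properties: $|f|$ is single-valued,
$\arg f$ increases by $2\pi\chi_j$ modulo $2\pi$ along a positive loop around $F_j$, and
$|f|^2$ has a harmonic majorant. The value of the least such majorant at $\infty$ is
$\|f\|^2$. Put $D^*=(c_k,+1)_k$ and $\chi(D)=A(D)-A(D^*)$. The next lemma is due to
Widom \cite{Wi}.

\begin{lemma}\label{L8}
Let $E$ have finitely many gaps. For $D\in\D$ the formula
\[
 |f_D(z)|^2=\prod_k\Big|\frac{z-x_k}{z-c_k}\Big|\exp\big(\eps_kg(z,x_k)-g(z,c_k)\big),
\]
where $g(\cdot,x)=0$ for $x\in E$, defines a function $f_D\in H^2(\Omega,\chi(D))$ of
norm one. Its zeros are the $x_k$ with $\eps_k=-1$, and
\begin{equation}\label{fD}
 2\log|f_D(\infty)|=\ell(D)-\PW(E).
\end{equation}
Every $f\in H^2(\Omega,\chi(D))$ satisfies $|f(\infty)|\le|f_D(\infty)|\,\|f\|$.
\end{lemma}

\begin{proof}
The zeros and \eqref{fD} are evident. The modulus $|f_D|$ is continuous on
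$\overline\C$, and $\|f_D\|^2=\int_E\prod|x-x_k|\,dx/(\pi\sqrt{|H|})=1$, by the residue
of $\prod(z-x_k)/\sqrt H$ at infinity. The flux of $g(\cdot,y)$ through a loop around
$F_j$ is $2\pi(\omega_j(y)-1)$ or $2\pi\omega_j(y)$, according as $y$ lies inside or
outside. This gives the character $\chi(D)$.

Let $\Delta=f_{\bar D^*}$, so that $|\Delta|=\exp(-\sum g(\cdot,c_k))$, and let
$g'=2\partial g/\partial z$. The function $ff_{\bar D}\,g'/\Delta$ is holomorphic and
single-valued in $\Omega$. Integrate it over the curves $\{g=\eta\}$, on which
$|g'dz|/2\pi$ is the harmonic measure of $\{g>\eta\}$ at $\infty$. Schwarz's inequality
gives, as $\eta\to0$, $|ff_{\bar D}/\Delta|(\infty)\le\|f\|$. By \eqref{fD},
$|f_{\bar D}/\Delta|(\infty)=1/|f_D(\infty)|$.
\end{proof}

The following lemma is essentially due to Volberg and Yuditskii \cite{VY}, whose main
theorem carries an additional hypothesis on $E$. We give a proof without it.

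\begin{lemma}\label{L9}
There is exactly one probability measure $\lambda_E$ on $\D$ whose image under $A$ is
the Haar measure. For a finite set $Q$ of indices and each choice of the signs
$(\eps_k)_{k\in Q}$, the points $(x_k)_{k\in Q}$ have under $\lambda_E$ the density
\begin{equation}\label{dens}
 2^{-|Q|}\det\big[-\omega_j'(x_k)\big]_{j,k\in Q}.
\end{equation}
The support of $\lambda_E$ is all of $\D$.
\end{lemma}

\begin{proof}
First let there be $p<\infty$ gaps, so that $A$ is a homeomorphism. Orient
$\mathcal I_k$ so that $x_k$ increases when $\eps_k=-1$. The Jacobian of $A$ is then
\eqref{dens} with $Q=\{1,\ldots,p\}$, and it does not change sign. Since
\begin{equation}\label{kron}
 \omega_j(\alpha_k)-\omega_j(\beta_k)=\delta_{jk},
\end{equation}
its integral is $1$. So it is the density of $\lambda_E$. Integrating out columns by
\eqref{kron} gives \eqref{dens} for every $Q$.

In general, regard $\lambda_{E_p}$ as a measure on $\D$ by putting $x_k=\alpha_k$ for
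$k>p$, and let $\lambda_E$ be a weak limit point. The constant $K$ of Lemma~\ref{L1}
for $F_j$ can be chosen independently of $p\ge j$, and $g^{(p)}\le g$. So by dominated
convergence $\ell^{(p)}$ and each coordinate of $A^{(p)}$ and $\chi^{(p)}$ tend
uniformly to $\ell$ and to the coordinates of $A$ and $\chi$. Hence $A$ maps $\lambda_E$
to the Haar measure. The densities \eqref{dens} converge pointwise, and by \eqref{kron}
no mass is lost, so \eqref{dens} holds for $\lambda_E$. These densities are real
analytic, nonnegative and not identically zero. Therefore the support is $\D$.

To prove uniqueness, let $f_D$ be a limit point of the normal family $(f_D^{(p)})$. It
lies in the unit ball of $H^2(\Omega,\chi(D))$ and satisfies \eqref{fD}. By Hurwitz's
theorem its zeros are the $x_k$ with $\eps_k=-1$. Let $\Lambda^{(p)}(\chi)$ be the
maximum of $2\log|f(\infty)|$ over the unit ball of
$H^2(\overline\C\setminus E_p,(\chi_1,\ldots,\chi_p))$, and let
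$\Lambda=\inf_p\Lambda^{(p)}$. Restriction to a subdomain does not increase the norm.
Hence $2\log|f(\infty)|\le\Lambda(\chi)$ on the unit ball of $H^2(\Omega,\chi)$, and in
particular
\begin{equation}\label{ext}
 \ell(D)-\PW(E)\le\Lambda(\chi(D)),\qquad D\in\D .
\end{equation}
By Lemma~\ref{L8} and the invariance of $\lambda_{E_p}$ under $D\mapsto\bar D$, the Haar
mean of $\Lambda^{(p)}$ is $-\PW(E_p)$. So the mean of $\Lambda$ is at most $-\PW(E)$.

Now let $\lambda$ be any probability measure which $A$ maps to the Haar measure.
Integration of \eqref{ext} gives $\int\ell\,d\lambda\le0$. The same holds for the image
of $\lambda$ under $D\mapsto\bar D$, and thus $\int\ell\,d\lambda=0$. Consequently
$\lambda$ is carried by the Borel set $X$ of those $D$ for which \eqref{ext} is an
equality both at $D$ and at $\bar D$. For $D\in X$ the functions $f_D$ and $f_{\bar D}$
are multiples of the reproducing kernels at $\infty$ of their spaces. So their zeros are
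determined by $A(D)$. Let $X_0$ consist of the $D\in X$ with all $x_k$ in the open gaps.
We have shown that a point of $X_0$ is the only point of $X$ with its image under $A$.
Since $\lambda_E(X_0)=1$, the Borel set $A(X_0)$ has full Haar measure. It follows that
$\lambda(X_0)=1$ and $\lambda=\lambda_E$.
\end{proof}

\begin{cor}\label{C1}
If $\mu$ is regular and the harmonic measures are independent, then
$N^{-1}\sum_{n=1}^N\delta_{D_n}\to\lambda_E$ weakly.
\end{cor}

\begin{proof}
Let $\lambda$ be as in Lemma~\ref{L7}. By Lemma~\ref{L4} its image under
$J\mapsto A(D(J))$ is invariant under translation by $\vec\omega$. By Kronecker's
theorem this image is the Haar measure. So $J\mapsto D(J)$, which is continuous, maps
$\lambda$ to $\lambda_E$.
\end{proof}

\section{Main results}

We begin with the number of zeros for Szeg\H o measures. Put
\begin{align*}
 \V_n(F)&=\Big(n+\frac12\Big)\omega_F(\infty)-\frac12-\frac12\int\log w\,d\nu_F,\\
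 C_F&=\frac12\sum_k\max_{\overline{L_k}}|\tom_F| .
\end{align*}
By Lemma~\ref{L1}, $C_F$ is finite exactly when $E$ is a Parreau--Widom set.

\begin{thm}\label{T1}
Let $E$ be a Parreau--Widom set, $F$ a portion of $E$, and $\mu$ a Szeg\H o measure.
\begin{enumerate}
\item[a)] As $n\to\infty$ through all integers,
\begin{equation}\label{main}
 Z_n(F)=\V_n(F)+\frac12\sum_k\eps_{k,n}\,\tom_F(x_{k,n})+o(1).
\end{equation}
In particular $\limsup|Z_n(F)-\V_n(F)|\le C_F$.
\item[b)] If the harmonic measures are independent, then the limit points of
$Z_n(F)-\V_n(F)$ fill the interval $[-C_F,C_F]$.
\end{enumerate}
\end{thm}

\begin{proof}
Ad a). By Lemma~\ref{L6} with $\phi=d\nu_F/d\mu_E$, and by \eqref{hol},
\[
 2\int\log|P_n|\,d\nu_F=\omega_F(\infty)-1+\sum_k\tom_F(x_{k,n})-\int\log w\,d\nu_F+o(1).
\]
Insert this in \eqref{Z}, where $\sum'$ is the sum over the $x_{k,n}$ with
$\eps_{k,n}=-1$.

Ad b). By Corollary~\ref{C1} and Lemma~\ref{L9}, every point of $\D$ is a limit point of
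$(D_n)$. The values of $A_F$ at its points of continuity are dense in $[-C_F,C_F]$. So
the assertion follows from \eqref{main}.
\end{proof}

Reducing \eqref{main} modulo $1$ we see that $D_n$ solves a Jacobi inversion problem
asymptotically. When this problem has a unique solution, the number of zeros is
expressed by the weight alone.

\begin{cor}\label{C2}
Let $E$ be a finite union of intervals, or a homogeneous set, and let $\mu$ be a
Szeg\H o measure. Let $\hat D_n=(\hat x_{k,n},\hat\eps_{k,n})_k$ be the solution of
\[
 A_{F_j}(\hat D_n)\equiv-\V_n(F_j)\pmod1,\qquad j=1,2,\ldots .
\]
Let $\delta>0$. If $n\ge n_0(\delta,F,\mu)$ and the $\hat x_{k,n}$ in the gaps adjacent
to $F$ have distance at least $\delta$ from $F$, then $Z_n(F)$ is the integer nearest
to $\V_n(F)+A_F(\hat D_n)$. A point $\tau\in L_k$ is the limit of zeros of a subsequence
of $(P_n)$ if and only if $(\hat x_{k,n},\hat\eps_{k,n})\to(\tau,-1)$ along this
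subsequence.
\end{cor}

\begin{proof}
As $A^{-1}$ is uniformly continuous, \eqref{main} shows that the distance between $D_n$
and $\hat D_n$ in $\D$ tends to zero. Both statements follow.
\end{proof}

\begin{remark}\label{R1}
For two intervals $C_F=1/2$. Hence $Z_n(F)$ is the integer nearest to $\V_n(F)$
whenever $n$ is large and $\V_n(F)$ stays away from the half-integers. For more
intervals $C_F$ is larger. Let $F$ be the first of $l$ intervals and let the others
shrink to distinct points. Then $\omega_F\to1$ away from these points, and
$C_F\to(l-1)/2$. Almost all choices of the endpoints give independent harmonic measures.
So by Theorem~\ref{T1}b), for every $l\ge5$ there are sets on which the limit points of
$Z_n(F)-n\omega_F(\infty)$ fill an interval of length greater than $3$, for all
Szeg\H o weights. Theorem~3.2b) and Corollary~3.3 in the arXiv version of \cite{Pe} state
that $Z_n(F)$ differs by at most one from the integer nearest to
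$n\omega_F(\infty)+\mathrm{const}$. This cannot hold for such sets. The correct bound is the one in
Theorem~\ref{T1}.
\end{remark}

Next we drop all assumptions on the measure. Let $K_F$ and $K_{F'}$ be the essential
suprema of $|d\nu_F/d\mu_E|$ on $F$ and on $F'$. We use the following part of Szeg\H o's
theorem for Parreau--Widom sets, see \cite[Theorem~2]{Ch} and \cite{AZ}: if $\mu$ is not
a Szeg\H o measure, then $S_n\to\infty$.

\begin{thm}\label{T2}
Let $E$ be a Parreau--Widom set and $F$ a portion of $E$.
\begin{enumerate}
\item[a)] There is a constant $C$, depending on $E$ and $F$ only, such that for all
$\mu$ and all $n$
\[
 -K_FS_n-C\le Z_n(F)-n\omega_F(\infty)\le K_{F'}S_n+C .
\]
\item[b)] Neither $K_F$ nor $K_{F'}$ can be replaced by a smaller number, even if $C$
is allowed to depend on $\mu$.
\item[c)] Suppose that $\mu$ satisfies the Szeg\H o condition on $F$. Then
$Z_n(F)-n\omega_F(\infty)$ is bounded if the condition also holds on $F'$, and it tends
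to $+\infty$ otherwise. The same is true with $F$ and $F'$ interchanged in the
hypotheses and with $-\infty$ in place of $+\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Ad a). The sums $\sum'$ in \eqref{Z} and \eqref{S} are bounded in modulus by $2C_F$
and $\PW(E)$. By Lemmas \ref{L2} and \ref{L3}a), $\int\log^-|P_n|\,d\mu_E$ is bounded
independently of $n$ and $\mu$. Hence
\begin{align*}
 Z_n(F)-n\omega_F(\infty)&=\int\log^+|P_n|\,d\nu_F+O(1),\\
 S_n&=\int\log^+|P_n|\,d\mu_E+O(1),
\end{align*}
uniformly in $\mu$. It remains to use $-K_F\mu_E\le\nu_F\le K_{F'}\mu_E$.

Ad b) and c). Let $X\subset F'$ be a set on which $d\nu_F/d\mu_E\ge\kappa>0$, and
suppose that the Szeg\H o condition holds on $E\setminus X$. By \eqref{plus} the set
$E\setminus X$ contributes a bounded amount to the last two integrals. Thus
\[
 Z_n(F)-n\omega_F(\infty)\ge\kappa S_n-O(1),
\]
and $S_n\to\infty$ if the Szeg\H o condition fails on $X$. For c) take $X=F'$ and
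$\kappa=c$ from Lemma~\ref{L1}; the bounded case is contained in a). For b) let
$\kappa<K_{F'}$. Choose $X$ with $\mu_E(X)>0$, and $\mu=v\mu_E$ with $v>0$ constant off
$X$ and $\int_X\log v\,d\mu_E=-\infty$. Subsets of $F$ are treated in the same way.
\end{proof}

The condition on the set is also the right one. Here we use a theorem of Alpan and
Zinchenko \cite{AZ}: if a regular compact set $E\subset\R$ carries a Szeg\H o measure
whose Widom factors $e^{-S_n}$ are bounded, then $E$ is a Parreau--Widom set.

\begin{thm}\label{T3}
Let $E\subset\R$ be any regular compact set, let the portion $F$ be an interval, and let
$\mu$ be a Szeg\H o measure. Then $Z_n(F)=n\omega_F(\infty)+O(1)$ if and only if $E$ is a
Parreau--Widom set.
\end{thm}

\begin{proof}
Sufficiency is part of Theorem~\ref{T1}. For the necessity recall that
\eqref{Z}--\eqref{plus} and Lemmas \ref{L1} and \ref{L2} hold on every regular set. On
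$F$ the measure $\mu_E$ is dominated by the arcsine measure of $F$. So
$\int_F\log^-|P_n|\,d\mu_E$ is bounded, by Lemma~\ref{L2} and H\"older's inequality. By
\eqref{plus}, $\int\log^+|P_n|\,d\mu_E$ is bounded as well. Therefore
\[
 \int\log|P_n|\,d\nu_F\le-c\int_{F'}\log^-|P_n|\,d\mu_E+O(1)
 =c\int\log|P_n|\,d\mu_E+O(1).
\]
Since $F$ is an interval, $\tom_F=\omega_F\ge0$ in all gaps, and $\tom_F\ge cg$ in all
but at most two of them. Now \eqref{Z} and \eqref{S} give
$Z_n(F)-n\omega_F(\infty)\le cS_n+O(1)$. If the left side is bounded, then so is
$e^{-S_n}$, and the quoted theorem applies.
\end{proof}

Some restriction on $F$ is needed in Theorem~\ref{T3}. If $E$ and $\mu$ are symmetric
about $0\notin E$ and $F$ is the left half of $E$, then $Z_n(F)=[n/2]$ whatever $E$ is.

We come to the zeros in the gaps.

\begin{thm}\label{T4}
Let $E$ be a Parreau--Widom set and let $\mu$ be regular.
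\begin{enumerate}
\item[a)] Suppose that the harmonic measures are independent. Let $Q,Q'$ be disjoint
finite sets of indices, and let $(s_k,t_k)\subset L_k$, $k\in Q$, be nonempty intervals.
The degrees $n$ for which $P_n$ has a zero in each $(s_k,t_k)$, $k\in Q$, and no zero in
any $L_k$, $k\in Q'$, have the natural density
\[
 2^{-|Q|-|Q'|}\det\big[\omega_j(s_k)-\omega_j(t_k)\big]_{j,k\in Q}>0 .
\]
In particular, the presence of a zero in the various gaps is distributed like
independent tosses of a fair coin.
\item[b)] Suppose that the Abel map is injective, as it is for finitely many intervals
and for homogeneous sets. If $\omega_j(\infty)$ is irrational, then every point of $L_j$
is the limit of zeros of a subsequence of $(P_n)$.
\item[c)] Let $E$ consist of finitely many intervals, let all harmonic measures be
rational, and let $w>0$ a.e.\ on $E$. If the Szeg\H o condition holds on exactly one of
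the sets $F_j$ and $F_j'$, then again every point of $L_j$ is such a limit.
\end{enumerate}
\end{thm}

\begin{proof}
Ad a). The condition on $n$ says that $D_n$ lies in a certain box in $\D$. By
Lemma~\ref{L9} this box has positive measure and its boundary has measure zero. By
\eqref{dens} and \eqref{kron} its measure is the stated number. Now apply
Corollary~\ref{C1}.

Ad b). By Lemma~\ref{L7} there is a limit point $J$ of $(T^nJ_\mu)$ all of whose shifts
are reflectionless. Let $\Gamma$ be the closure of $A(D(J))+\Z\vec\omega$. By
Lemma~\ref{L4} and the continuity of $A^{-1}$, all points of $A^{-1}(\Gamma)$ are limit
points of $(D_n)$. Suppose that $\tau\in L_j$ is not a limit of zeros. Then no point of
$A^{-1}(\Gamma)$ has the $j$th coordinate $(\tau,-1)$. The circle $\mathcal I_j$ without
this point is an interval, and the terms of $A_{F_j}$ with $k\ne j$ are continuous real
functions. Hence there is a continuous $\psi:\Gamma\to\R$ with
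$\psi(\theta)\equiv\theta_j\pmod1$. Choose $q\ge1$ with $q\vec\omega$ so close to $0$
that $|\psi(\theta+q\vec\omega)-\psi(\theta)|<1/2$ on $\Gamma$. This difference is
congruent to $q\omega_j(\infty)$, so it is constant. As $\psi$ is bounded, the constant
is zero. Thus $\omega_j(\infty)$ is rational.

Ad c). Let $q\vec\omega\equiv0$ with $q\ge1$, let $F=F_j$, and suppose that
$\tau\in L_j$ is not a limit of zeros. Let $N_n$ be the number of zeros of $P_n$ to the
left of $\tau$. The function
\[
 B(D)=\sum_{\eps_k=-1}\tom_F(x_k)-1_{\{\eps_j=-1,\ x_j<\tau\}}
\]
is continuous on $\D$ except where $(x_j,\eps_j)=(\tau,-1)$. So it is continuous at all
limit points of $(D_n)$. By \eqref{Z},
\[
 N_{n+q}-N_n=q\omega_j(\infty)-\sum_{i=0}^{q-1}\int\log|m_{n+i}^-|\,d\nu_F-B(D_{n+q})+B(D_n).
\]
Let $T^nJ_\mu\to J$ along a subsequence. By Lemmas \ref{L5} and \ref{L4}, all shifts of
$J$ are reflectionless and $D(T^qJ)=D(J)$. So the terms with $B$ cancel in the limit. By
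Lemma~\ref{L3}b) and \eqref{refl} the sum tends to
$\frac12\int\log|R_0(J)/R_q(J)|\,d\nu_F$, which is zero by \eqref{hol}. Hence the
integer $N_{n+q}-N_n$ equals $q\omega_j(\infty)$ for all large $n$, and
$Z_n(F)-n\omega_j(\infty)$ is bounded. This contradicts Theorem~\ref{T2}c).
\end{proof}

For rational harmonic measures and Szeg\H o measures, the sequence $(\hat D_n)$ in
Corollary~\ref{C2} is periodic, and the zeros have only finitely many limits in each
gap. Part c) shows that this conclusion of \cite[Theorem~3.9b)]{Pe} breaks down as soon
as the Szeg\H o condition fails on one side of the gap.

Parts a) and b) are false without a hypothesis on $\mu$. Indeed, let $(y_k)$ be a dense
sequence of distinct points of $E$ and let $\mu$ consist of masses at these points. If
each mass is small enough compared with the preceding ones, the zeros of $P_n$ lie within
$1/n$ of $\{y_1,\ldots,y_n\}$, and no point of a gap is a limit of zeros. We do not know
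whether b) holds on every Parreau--Widom set, or whether a) holds on sets which are not of
Parreau--Widom type.

\end{document}
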